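\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathbf{W}_{\rho}}
\newcommand{\CC}{\mathfrak{C}_{\rho}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\bf Proof of #1.}}
 {\hfill$\square$\vskip 2mm}

\title{\textbf{A short proof of a general theorem on extremes of stationary tessellations}}
\author{Claude}
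\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mm$ be a stationary random tessellation of $\RR^d$ and let $f$ be a geometric characteristic of its cells. A theorem of Chenavier describes the order statistics of $f$ in a large window by a Poisson law, assuming a finite range of dependence conditional on an event $A_\rho$ of high probability. We give a short, self-contained proof in which one telescoping sum replaces the Chen--Stein method. The same sum gives the convergence of the point process of exceedances. The proof also shows that the original error bound lacks a term, the mean number of exceedances that occur when $A_\rho$ fails. With this term, the bound holds under the original hypotheses. Without it, the bound holds if and only if the missing term is dominated by the others. This can be arranged in the Voronoi and Delaunay applications, but a counterexample shows that it is not automatic.
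\end{abstract}

\section{Introduction}

A tessellation of $\RR^d$, $d\geq1$, is a locally finite covering of the space by convex bodies, the \textit{cells}, whose interiors do not meet. Let $\mm$ be a random tessellation whose law is translation invariant (see \cite{SW} for background). Each cell $C$ has a \textit{nucleus} $z(C)$, given by a measurable rule with $z(C+x)=z(C)+x$. We normalize the mean number of nuclei per unit volume, the \textit{intensity}, to be $1$. Let $f$ be a measurable, translation invariant real function of convex bodies. Writing $\lambda_d$ for Lebesgue measure, the \textit{typical cell} $\cell$ satisfies
\begin{equation}\label{campbell}
\EE\,\#\{C\in\mm:\ z(C)\in B,\ f(C)>v\}=\lambda_d(B)\,\PP(f(\cell)>v)
\end{equation}
for all bounded Borel sets $B$ and all $v\in\RR$.

Fix a bounded Borel set $W$ of positive volume and put $\WW=\rho^{1/d}W$. Let $M^{(r)}_{f,\WW}$ be the $r$-th largest value of $f$ among the cells with nucleus in $\WW$, or $-\infty$ if there are fewer than $r$ such cells. The problem is to describe its law as $\rho\to\infty$.

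Calka and Chenavier \cite{CC} solved this problem for the inradius and the circumradius of Poisson--Voronoi cells. Chenavier \cite{C} then gave a general theorem for stationary tessellations. He discretizes the window, as Avram and Bertsimas \cite{AB} did for central limit theorems, and applies the Chen--Stein bound of Arratia, Goldstein and Gordon \cite{AGG}. Later general results work under other hypotheses, such as stabilization with Poisson input \cite{BSY,O} or $\beta$-mixing \cite{CO}. Our purpose is to prove the theorem of \cite{C} directly, and to correct its error term. We use the notation of \cite{C} and refer throughout to its arXiv text, which we have not compared with the journal version.

\paragraph{Preliminaries.}
Choose a cube $\mathbf{C}^{(W)}\supset W$ and cut $\rho^{1/d}\mathbf{C}^{(W)}$ into $N_\rho$ congruent sub-cubes of side $\ell_\rho$, where $N_\rho\to\infty$. We identify the sub-cubes with their indices $\ii\in V_\rho\subset\mathbb{Z}^d$, and $d(\cdot,\cdot)$ is the sup-distance between indices. Let $M_{f,\ii}$ be the largest value of $f$ among the cells with nucleus in $\ii\cap\WW$, with $\max\varnothing=-\infty$. Given a threshold $v_\rho$, a cell $C$ is an \textit{exceedance} if $f(C)>v_\rho$. Let $U_\rho$ be the number of exceedances with nucleus in $\WW$. The hypotheses of \cite{C} are the following.

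\medskip
\textsc{Condition (TCP)}: \textit{$\EE U_\rho=\lambda_d(\WW)\PP(f(\cell)>v_\rho)$ has a limit $\tau\in[0,\infty)$.}

\medskip
\textsc{Condition 1}: \textit{there are an integer $R\geq0$ and events $A_\rho$ with $\PP(A_\rho)\to1$ such that, under $\PP(\,\cdot\mid A_\rho)$, the families $(M_{f,\ii})_{\ii\in I}$ and $(M_{f,\ii})_{\ii\in J}$ are independent whenever $d(I,J)>R$.}

\medskip
With $\CC=[0,(2R+1)\ell_\rho]^d$, we define\footnote{In \cite{C}, $\CC$ is written with $(\lambda_d(\WW)/N_\rho)^{1/d}$ in place of $\ell_\rho$, and the proof treats this number as the side of the sub-cubes. The two agree when $W=\mathbf{C}^{(W)}$. For other $W$, the cube of \cite{C} contains ours once $R$ is increased by a fixed amount, which preserves \textsc{Condition 1}.}
\begin{align*}
G_1(\rho)&=|\EE U_\rho-\tau|,\\
G_2(\rho)&=N_\rho\,\EE\,\#\{\text{ordered pairs of distinct exceedances with both nuclei in }\CC\},\\
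G_3(\rho)&=\EE\big[U_\rho\ind_{A_\rho^c}\big].
\end{align*}
The first two functions are those of \cite{C}, and the third is new. We write $\Po(x)$ for the Poisson law of mean $x$. If $x$ is a vector, $\Po(x)$ is the product of the Poisson laws whose means are its coordinates. The total variation distance $\dtv$ is the largest difference between the probabilities that two laws give to the same set.

\paragraph{Order statistics.}
For $r\geq1$, let
\begin{gather*}
F_r(x)=e^{-x}\sum_{m=0}^{r-1}\frac{x^m}{m!},\qquad
\Delta_r(\rho)=\big|\PP(M^{(r)}_{f,\WW}\leq v_\rho)-F_r(\tau)\big|,\\
\varepsilon(\rho)=N_\rho^{-1}+\PP(A_\rho^c)+G_1(\rho)+G_2(\rho).
\end{gather*}
Theorem 1 of \cite{C} asserts that \textsc{Conditions (TCP)} and 1 imply $\Delta_r=O(\varepsilon)$. In this generality the assertion is false, by Proposition \ref{counter} below. The next theorem has the same hypotheses, and it proves the assertion in every case where it is true.

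\begin{Th}\label{main}
Let $\mm$ be a stationary tessellation of intensity $1$ satisfying \textsc{Conditions (TCP)} and \textsc{1}, and let $\tau_\rho=\EE[U_\rho\mid A_\rho]$. Then
\begin{equation}\label{tv}
\dtv\big(U_\rho,\Po(\tau_\rho)\big)=O\big(N_\rho^{-1}+\PP(A_\rho^c)+G_2(\rho)\big),
\end{equation}
and, for every $r\geq1$,
\begin{equation}\label{two}
\Delta_r=O(\varepsilon+G_3)\qquad\text{and}\qquad G_3=O(\varepsilon+\Delta_r).
\end{equation}
In particular, $\Delta_r=O(\varepsilon)$ if and only if $G_3=O(\varepsilon)$. Both hold when $\PP(A_\rho^c)=O(N_\rho^{-2})$.
\end{Th}

To state limit theorems we name two more conditions. The first is taken from \cite{C}.

\medskip
\textsc{Condition 2}: \textit{$G_2(\rho)\to0$.}\qquad
\textsc{Condition 3}: \textit{$G_3(\rho)\to0$.}

\medskip
From \eqref{two} we get at once:

\begin{Cor}
Under \textsc{Conditions (TCP)}, \textsc{1} and \textsc{2}, and for any $r\geq1$, the probability $\PP(M^{(r)}_{f,\WW}\leq v_\rho)$ tends to $F_r(\tau)$ if and only if \textsc{Condition 3} holds.
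\end{Cor}

\paragraph{Point process of exceedances.}
Now let $v_\rho(t)=a_\rho t+b_\rho$ with $a_\rho>0$, and suppose that $\lambda_d(\WW)\PP(f(\cell)>v_\rho(t))\to\tau(t)\in[0,\infty]$ for each $t\in\RR$. Put ${}_*x=\inf\{t:\tau(t)<\infty\}$, $x^*=\sup\{t:\tau(t)>0\}$ and $\tau(\infty)=0$. Let $\Phi_\rho$ be the point process formed by the points
\[
\big(\rho^{-1/d}z(C),\ a_\rho^{-1}(f(C)-b_\rho)\big),\qquad C\in\mm,\ z(C)\in\WW.
\]
Let $\Phi$ be a Poisson process on $W\times({}_*x,x^*]$ whose intensity measure $\nu$ is given by
\[
\nu(B\times(s,t])=\frac{\lambda_d(B)}{\lambda_d(W)}\,(\tau(s)-\tau(t)).
\]
As in \cite{C}, this presupposes that $\tau(\cdot)$ is right-continuous on $({}_*x,x^*)$. Boundaries are taken in $W\times({}_*x,x^*]$.

\begin{Th}\label{PP}
Suppose that \textsc{Conditions 1}, \textsc{2} and \textsc{3} hold for the thresholds $v_\rho(t)$, $t>{}_*x$. Then $\Phi_\rho$ converges in distribution to $\Phi$. That is, if $s>{}_*x$ and $\mathscr{B}_1,\dots,\mathscr{B}_k\subset W\times(s,x^*]$ are Borel sets with $\nu(\partial\mathscr{B}_l)=0$, then
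\[
\big(\Phi_\rho(\mathscr{B}_1),\dots,\Phi_\rho(\mathscr{B}_k)\big)
\overset{\mathcal{D}}{\longrightarrow}
\big(\Phi(\mathscr{B}_1),\dots,\Phi(\mathscr{B}_k)\big).
\]
\end{Th}

This is Theorem 2 of \cite{C} with \textsc{Condition 3} added.

\paragraph{The exceptional event.}
In the proof of Lemma 2 of \cite{C}, the Poisson approximation is applied conditionally on $A_\rho$, but the unconditional mean is kept as its parameter. The two means need not be close, because an event of small probability can carry a large part of an expectation. It can even carry all of it.

\begin{Prop}\label{counter}
For $d=1$ and $W=[0,1]$, there are a stationary tessellation of intensity $1$, a function $f$ and thresholds $v_\rho(t)=4\log\rho+t$ such that, for every $t\in\RR$, \textsc{Conditions (TCP)}, \textsc{1} and \textsc{2} hold with $\tau(t)=c_0e^{-t/4}$, $c_0>0$, and yet
\[
\PP\big(M^{(1)}_{f,\WW}\leq v_\rho(t)\big)\longrightarrow1.
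\]
\end{Prop}

Hence Theorem 1, Corollary 1 and Theorem 2 of \cite{C} cannot be proved as stated.

\bigskip
Section \ref{secproofs} contains the proofs of Theorems \ref{main} and \ref{PP}. In \cite{C}, the first theorem rests on three lemmas and on the Chen--Stein theorem. The second needs extensions of these lemmas, an asymptotic independence lemma and Kallenberg's convergence criterion. Here both follow from one inequality, which is proved in a few lines. The only outside result used is the portmanteau theorem, for Theorem \ref{PP}. Section \ref{secappl} explains why the correction does not affect the applications in \cite{C}, and Section \ref{seccounter} proves Proposition \ref{counter}.

Below, $c$ is a positive constant independent of $\rho$, and $\rho$ is large enough that $\PP(A_\rho)\geq1/2$. We write $\PP_A$ and $\EE_A$ for probability and expectation given $A_\rho$, so that $\EE_AY\leq2\,\EE Y$ for $Y\geq0$.

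\section{Proofs of Theorems \ref{main} and \ref{PP}}\label{secproofs}

\subsection{Replacing the sub-cubes one at a time and proof of Theorem \ref{main}}

The idea is to replace the contribution of each sub-cube in turn by an independent Poisson variable. We allow an exceedance to have one of $k$ types, coded by the unit vectors $e_1,\dots,e_k$ of $\RR^k$. Theorem \ref{main} only needs $k=1$.

\begin{Le}\label{swap}
Consider a graph on $\{1,\dots,n\}$, and let $V(i)$ consist of $i$ and its neighbors. Let $X_1,\dots,X_n$ take values in $\{0,e_1,\dots,e_k\}$, each $X_i$ being independent of the family $(X_j)_{j\notin V(i)}$. Put $S=\sum_iX_i$, $p_i=\PP(X_i\neq0)$ and $p_{ij}=\PP(X_i\neq0,\,X_j\neq0)$. Then
\[
\dtv\big(S,\Po(\EE S)\big)\leq\sum_i\sum_{j\in V(i)}p_ip_j+\sum_i\sum_{j\in V(i)\setminus\{i\}}p_{ij}.
\]
\end{Le}

We claim no novelty for this lemma, which is a bound of the type proved in \cite{AGG}. Our proof uses Lindeberg's replacement scheme \cite{Li} and the estimate behind Le Cam's inequality \cite{LC}. Its last step is a case of the coupling inequality of Boutsikas \cite{B}, who used it to approximate locally dependent processes without Stein's method; see also \cite[Section 2.2]{BV}. These two papers are the closest in method to ours.

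Let $U_\ii$ be the number of exceedances with nucleus in $\ii\cap\WW$, so that $U_\rho=\sum_\ii U_\ii$.

\begin{Le}\label{cubes}
Under the assumptions of Theorem \ref{main}, we have $\sum_\ii\EE[U_\ii(U_\ii-1)]\leq G_2(\rho)$. Moreover, let each $X_\ii\in\{0,e_1,\dots,e_k\}$ be a measurable function of $M_{f,\ii}$ which vanishes when $U_\ii=0$, and let $S=\sum_\ii X_\ii$. Then, under $\PP_A$,
\[
\dtv\big(S,\Po(\EE_AS)\big)=O\big(N_\rho^{-1}+G_2(\rho)\big).
\]
\end{Le}

\begin{prooft}{Theorem \ref{main}}
Take $X_\ii=\ind_{M_{f,\ii}>v_\rho}=\min(U_\ii,1)$ in Lemma \ref{cubes}. Then $0\leq U_\rho-S\leq\sum_\ii U_\ii(U_\ii-1)$. So $\PP_A(U_\rho\neq S)$ and $|\tau_\rho-\EE_AS|$ are both at most $\EE_A[U_\rho-S]\leq2G_2$. Since $\dtv(\Po(x),\Po(y))\leq|x-y|$ and $\dtv(\PP,\PP_A)\leq\PP(A_\rho^c)$, this proves \eqref{tv}.

The event $\{M^{(r)}_{f,\WW}\leq v_\rho\}$ is $\{U_\rho\leq r-1\}$. Also, $\tau_\rho\leq2\,\EE U_\rho$ is bounded and $\EE U_\rho=\tau_\rho\PP(A_\rho)+G_3$. Hence
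\[
\Delta_r=|F_r(\tau_\rho)-F_r(\tau)|+O(\varepsilon),\qquad \tau-\tau_\rho=G_3+O(\varepsilon).
\]
As $F_r$ is Lipschitz, the first estimate in \eqref{two} follows. If $\tau>0$, then $F_r$ is strictly decreasing with $F_r'(\tau)\neq0$, so $|\tau_\rho-\tau|\leq c\,|F_r(\tau_\rho)-F_r(\tau)|$, which gives the second. If $\tau=0$, the second holds because $G_3\leq\EE U_\rho=G_1$.

Finally, $S\leq N_\rho$ gives $G_3\leq N_\rho\PP(A_\rho^c)+G_2$, which is $O(\varepsilon)$ when $\PP(A_\rho^c)=O(N_\rho^{-2})$.
\end{prooft}

It remains to prove the two lemmas.

\begin{prooft}{Lemma \ref{swap}}
Let $Z_i\sim\Po(\EE X_i)$ be independent of each other and of $(X_1,\dots,X_n)$. Then $\sum_iZ_i\sim\Po(\EE S)$. We have $\PP(Z_i\neq0)\leq p_i$ and $\PP(Z_i=e_l)=e^{-p_i}\PP(X_i=e_l)$, whence $\dtv(X_i,Z_i)=p_i(1-e^{-p_i})\leq p_i^2$. Let $h$ be the indicator of a subset of $\NN^k$, and set
\[
T_i=\sum_{j<i}X_j+\sum_{j>i}Z_j,\qquad D_i=h(T_i+X_i)-h(T_i+Z_i).
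\]
The $D_i$ telescope: $\sum_iD_i=h(S)-h(\sum_iZ_i)$. Define $T_i'$ and $D_i'$ in the same way, but leaving the $X_j$ with $j\in V(i)$ out of the sum. Since $T_i'$ is independent of $X_i$, and also of $Z_i$,
\[
|\EE D_i'|\leq\dtv(X_i,Z_i)\leq p_i^2.
\]
Moreover $|D_i-D_i'|\leq2$, and $D_i=D_i'$ unless two things happen together: one of the omitted $X_j$ is nonzero, and $X_i$ or $Z_i$ is nonzero. Therefore
\[
|\EE D_i|\leq p_i^2+2\sum_{j\in V(i),\,j<i}(p_{ij}+p_ip_j).
\]
Summing over $i$ gives the lemma.
\end{prooft}

\begin{prooft}{Lemma \ref{cubes}}
Let $V(\ii)=\{\jj\in V_\rho:d(\ii,\jj)\leq R\}$. These sub-cubes lie in a translate of $\CC$, so stationarity gives
\[
\EE\Big[U_\ii(U_\ii-1)+\sum_{\jj\in V(\ii)\setminus\{\ii\}}U_\ii U_\jj\Big]\leq\frac{G_2(\rho)}{N_\rho}.
\]
This proves the first claim. By \textsc{Condition 1}, Lemma \ref{swap} applies under $\PP_A$. There $p_{\ii\jj}\leq2\,\EE[U_\ii U_\jj]$, and $p_\ii\leq2\,\EE U_\ii=O(N_\rho^{-1})$ by \eqref{campbell} and \textsc{Condition (TCP)}. As $|V(\ii)|\leq(2R+1)^d$, the two sums in Lemma \ref{swap} are $O(N_\rho^{-1})$ and at most $2G_2(\rho)$ respectively.
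\end{prooft}

\subsection{Proof of Theorem \ref{PP}}

Splitting the $\mathscr{B}_l$ along their intersections, we may assume that they are disjoint. We take $v_\rho=v_\rho(s)$ and $\mathscr{E}=W\times(s,x^*]$. Let $\psi=(\ind_{\mathscr{B}_1},\dots,\ind_{\mathscr{B}_k})$, and let $Y=\int\psi\,d\Phi_\rho$ be the vector of counts.

\paragraph{The intensity measures.}
Let $\nu_\rho$ be the intensity measure of $\Phi_\rho$ on $\mathscr{E}$. By \eqref{campbell}, $\nu_\rho$ converges to $\nu$ on each product $B\times(t,u]\subset\mathscr{E}$, including $\mathscr{E}$ itself. Every open subset of $\mathscr{E}$ is a countable disjoint union of such products. By Fatou's lemma and the portmanteau theorem, $\nu_\rho\to\nu$ weakly on $\mathscr{E}$. In particular,
\[
\EE Y\longrightarrow y:=(\nu(\mathscr{B}_1),\dots,\nu(\mathscr{B}_k)).
\]

\paragraph{Discretization.}
For each $\ii$ meeting $\WW$, fix $x_\ii\in W\cap\rho^{-1/d}\ii$ and put
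\[
X_\ii=\psi\big(x_\ii,\ a_\rho^{-1}(M_{f,\ii}-b_\rho)\big).
\]
For the other sub-cubes put $X_\ii=0$. These variables satisfy the assumptions of Lemma \ref{cubes}. To compare $S=\sum_\ii X_\ii$ with $Y$, fix a product metric on $\mathscr{E}$. Let $\mathscr{D}_\delta$ be the closed set of points which, for some $l$, lie within distance $\delta$ of both $\mathscr{B}_l$ and $\mathscr{E}\setminus\mathscr{B}_l$. Take $\rho$ so large that the rescaled sub-cubes have diameter less than $\delta$.

A sub-cube with $U_\ii=0$ contributes to neither $Y$ nor $S$. One with $U_\ii=1$ contributes equally to both, unless its exceedance gives a point of $\mathscr{D}_\delta$. One with $U_\ii\geq2$ contributes at most $U_\ii+1\leq2U_\ii(U_\ii-1)$ to $|Y-S|_1$. Thus
\[
\EE|Y-S|_1\leq2\nu_\rho(\mathscr{D}_\delta)+2G_2(\rho).
\]
The upper limit of the right-hand side is at most $2\nu(\mathscr{D}_\delta)$. This tends to $0$ with $\delta$, because $\bigcap_\delta\mathscr{D}_\delta\subset\bigcup_l\partial\mathscr{B}_l$. Hence $\EE|Y-S|_1\to0$.

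\paragraph{Conclusion.}
Since $|Y|_1\leq U_\rho$, \textsc{Condition 3} gives $\EE_AY\to y$, and so $\EE_AS\to y$. By Lemma \ref{cubes}, the law of $S$ under $\PP_A$ converges to $\Po(y)$. As $\PP(Y\neq S)\to0$ and $\PP(A_\rho)\to1$, so does the law of $Y$ under $\PP$. \hfill$\square$

\section{Voronoi and Delaunay tessellations}\label{secappl}

In Sections 3--5 of \cite{C}, the event $A_\rho$ is of the following type: every sub-cube contains a point of a stationary Poisson process of some intensity $\gamma_0>0$. Choose the grid so that
\[
3\gamma_0^{-1}\log\rho\leq\ell_\rho^d=O(\log\rho).
\]
Then $N_\rho=O(\rho)$ and
\[
\PP(A_\rho^c)\leq N_\rho e^{-\gamma_0\ell_\rho^d}\leq N_\rho\,\rho^{-3}=O(N_\rho^{-2}).
\]
By Theorem \ref{main}, the original estimate $\Delta_r=O(\varepsilon)$ holds, and \textsc{Condition 3} follows from \textsc{Condition 2}. (Sub-cubes large enough to make $\PP(A_\rho^c)$ smaller than any power of $\rho^{-1}$ are already used in \cite{CR}.)

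This grid differs from that of \cite{C} only by a bounded factor in $\ell_\rho$. The function $G_1$ does not depend on the grid, and the estimates of $G_2$ in \cite{C} use it only through $\lambda_d(\CC)=O(\log\rho)$. The correction therefore changes none of the limit laws or rates derived there. We do not re-examine the geometric arguments by which \cite{C} checks its conditions in those models.

\section{Proof of Proposition \ref{counter}}\label{seccounter}

We start from a Poisson tessellation of the line and insert tiny cells whose length and frequency are governed by a single random variable. In particular, the example is not ergodic; ergodicity is not a hypothesis in \cite{C}.

\paragraph{Construction.}
Choose $\gamma_0\in(0,1)$ such that $\gamma_0+\beta/2=1$, where $\beta=\gamma_0e^{-2\gamma_0}$. Let $\XX$ be a Poisson process of intensity $\gamma_0$ on $\RR$, and call the intervals between its consecutive points \textit{gaps}. The gaps of length at least $2$ have intensity $\beta$. Let $\Theta$ be uniform on $(0,1)$ and independent of $\XX$. Given $\XX$ and $\Theta$, each gap $[x,x']$ of length at least $2$ is cut at $x+\Theta^8$ with probability $\Theta$, independently of the others.

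The cells of $\mm$ are the uncut gaps, the \textit{left pieces}, of length $\Theta^8$, and the \textit{right pieces}, of length greater than $1$. This tessellation is stationary, with intensity $\gamma_0+\beta\,\EE\Theta=1$. Let $z(C)$ be the left endpoint of $C$, and take
\[
f(C)=-\log\lambda_1(C),\qquad\mathbf{C}^{(W)}=W,\qquad N_\rho=\lceil\rho^{3/4}\rceil,\qquad\ell=\ell_\rho\sim\rho^{1/4}.
\]
Fix $t$ and put $\delta=e^{-v_\rho(t)}=e^{-t}\rho^{-4}$. For large $\rho$, the exceedances are the gaps shorter than $\delta$ and, when $\Theta<\delta^{1/8}$, the left pieces.

\paragraph{Condition (TCP) and the maximum.}
Counting these two kinds of exceedances, we find
\[
\EE U_\rho=\rho\gamma_0(1-e^{-\gamma_0\delta})+\rho\beta\int_0^{\delta^{1/8}}\theta\,d\theta
=O(\rho^{-3})+\frac{\beta}{2}\,e^{-t/4}.
\]
So \textsc{Condition (TCP)} holds with $c_0=\beta/2$. On the other hand,
\[
\PP(U_\rho\geq1)\leq O(\rho^{-3})+\PP(\Theta<\delta^{1/8})\longrightarrow0,
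\]
which is the announced behaviour of the maximum.

\paragraph{Condition 1.}
Let $\eta=\rho^{-1/8}$ and
\[
A_\rho=\{\Theta^8\geq\eta\}\cap\bigcap_{\ii\in V_\rho}\{\ii\text{ contains two points of }\XX\text{ at distance less than }\eta\}.
\]
Each $\ii$ contains $\lfloor\ell/\eta\rfloor$ disjoint half-open intervals of length $\eta$, and each of these contains two points of $\XX$ with probability at least $c\eta^2$. Since $\ell\eta\sim\rho^{1/8}$,
\[
\PP(A_\rho^c)\leq\eta^{1/8}+N_\rho(1-c\eta^2)^{\lfloor\ell/\eta\rfloor}\longrightarrow0.
\]
On $A_\rho$, a gap shorter than $\eta$ starts in each $\ii$, whereas all pieces have length at least $\eta$. As $\eta<\ell$, it follows that, on $A_\rho$,
\[
M_{f,\ii}=-\log\min\{x'-x:\ x\in\XX\cap\ii,\ x'\in\XX\cap(\ii\cup\ii^+),\ x'>x\},
\]
where $\ii^+$ is the interval of length $\ell$ following $\ii$. The event $A_\rho$ constrains $\Theta$ and each restriction $\XX\cap\ii$ separately. Hence the restrictions of $\XX$ to the intervals $\ii\in V_\rho$ and to the complement of the window remain independent under $\PP_A$. This proves \textsc{Condition 1} with $R=1$.

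\paragraph{Condition 2.}
Here $\CC=[0,3\ell]$. Let $L=\#(\XX\cap\CC)$. Among the exceedances with nucleus in $\CC$, let $K_0$ be the number of gaps and $K_1$ the number of left pieces. All their nuclei belong to $\XX$, so the number of ordered pairs of them is at most $K_1(K_1-1)+L^2\ind_{K_0\geq1}$. Conditioning on $(\XX,\Theta)$ gives
\[
\EE[K_1(K_1-1)]\leq\EE[L(L-1)]\int_0^{\delta^{1/8}}\theta^2\,d\theta=O(\ell^2\rho^{-3/2}).
\]
Since $\EE K_0=O(\ell\delta)$, the Cauchy--Schwarz inequality gives
\[
\EE[L^2\ind_{K_0\geq1}]\leq\big(\EE L^4\cdot\EE K_0\big)^{1/2}=O\big(\ell^2(\ell\delta)^{1/2}\big)=O(\ell^2\rho^{-3/2}).
\]
Therefore $G_2(\rho)=O(N_\rho\ell^2\rho^{-3/2})=O(\rho^{-1/4})$, which completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \textit{Ann. Probab.} 17:9--25, 1989.

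\bibitem{AB} F.~Avram and D.~Bertsimas. On central limit theorems in geometrical probability. \textit{Ann. Appl. Probab.} 3:1033--1046, 1993.

\bibitem{BSY} O.~Bobrowski, M.~Schulte and D.~Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \textit{Ann. H. Lebesgue} 5:1489--1534, 2022.

\bibitem{B} M.~V. Boutsikas. Compound Poisson process approximation for locally dependent real-valued random variables via a new coupling inequality. \textit{Bernoulli} 12:501--514, 2006.

\bibitem{BV} M.~V. Boutsikas and E.~Vaggelatou. A new method for obtaining sharp compound Poisson approximation error estimates for sums of locally dependent random variables. \textit{Bernoulli} 16:301--330, 2010.

\bibitem{CC} P.~Calka and N.~Chenavier. Extreme values for characteristic radii of a Poisson--Voronoi tessellation. \textit{Extremes} 17:359--385, 2014.

\bibitem{C} N.~Chenavier. A general study of extremes of stationary tessellations with applications. arXiv:1310.5675, 2013. Journal version: A general study of extremes of stationary tessellations with examples. \textit{Stochastic Process. Appl.} 124:2917--2953, 2014.

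\bibitem{CO} N.~Chenavier and M.~Otto. Compound Poisson process approximation under $\beta$-mixing and stabilization. arXiv:2310.15009.

\bibitem{CR} N.~Chenavier and C.~Y. Robert. Cluster size distributions of extreme values for the Poisson--Voronoi tessellation. \textit{Ann. Appl. Probab.} 28, 2018. arXiv:1607.04075.

\bibitem{LC} L.~Le Cam. An approximation theorem for the Poisson binomial distribution. \textit{Pacific J. Math.} 10:1181--1197, 1960.

\bibitem{Li} J.~W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.} 15:211--225, 1922.

\bibitem{O} M.~Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. arXiv:2005.10116.

\bibitem{SW} R.~Schneider and W.~Weil. \textit{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\end{thebibliography}
\end{document}
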